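\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\vol}{vol}

\title{A short proof for long induced cycles in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diskin, Lichev, Krivelevich and Markbreit recently proved that almost regular $(n,d,\lambda)$-graphs with $\lambda/d$ small and density bounded away from $1$ have induced cycles of length $\Omega(n\log(d/\lambda)/d)$. We give a short deterministic proof of their theorem, in which one greedy procedure handles all degrees. The argument needs only an estimate on the number of edges between large sets. It therefore also applies to jumbled graphs, answering a question of the same authors.
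\end{abstract}

\maketitle

\section{Introduction}

The length of a longest induced cycle in a sparse random graph is by now well understood. Frieze and Jackson~\cite{FJ87} proved that it is typically linear in $n$ for $G(n,c/n)$ with $c$ a large constant. A lower bound of $(1-o_c(1))n\log(c)/c$ was found by {\L}uczak~\cite{L93} and by Suen~\cite{S92}, and Dragani\'c, Glock and Krivelevich~\cite{DGK22} showed that the truth is asymptotically twice as large. Recent work asks how much of this survives when randomness is replaced by a spectral assumption; see~\cite{KS06} for background.

\begin{definition}
An \emph{$(n,(1\pm\gamma)d,\lambda)$-graph} is an $n$-vertex graph whose degrees lie between $(1-\gamma)d$ and $(1+\gamma)d$, and whose adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$. When $\gamma=0$, it is called an \emph{$(n,d,\lambda)$-graph}.
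\end{definition}

Dragani\'c and Keevash~\cite{DK25} found induced paths of length $\Omega(n/d)$ in $(n,d,\lambda)$-graphs with $\lambda<d^{3/4}/100$ and $d<n/10$. Diskin, Krivelevich, Markbreit and Zhukovskii~\cite{DKMZ25} obtained induced cycles of this length whenever $\lambda/d$ and $d/n$ are small. Finally, Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM26} gained a further factor of $\log(d/\lambda)$, which gives the optimal order of magnitude. We reprove their result in the following form.

\begin{theorem}\label{th:main}
For every $\alpha\in(0,1)$, there are $c_1,c_2,\gamma\in(0,1)$ with the following property. If $0<d\le\alpha n$ and $\lambda\le c_1d$, then every $(n,(1\pm\gamma)d,\lambda)$-graph has an induced cycle of length at least $c_2n\log(d/\lambda)/d$.
\end{theorem}

In~\cite[Theorem~1.2]{DLKM26}, the degrees are assumed to be $(1\pm c_3(\lambda/d)^{1/3})d$, so that statement follows by taking $c_3=\gamma$. The proof in~\cite{DLKM26} has three parts: several rounds of site percolation for $d^6\le n$, a bootstrapping argument based on norms of random submatrices for larger $d$, and a direct construction for dense graphs. Our proof uses no randomness and no case distinction. The eigenvalues serve only to verify the following condition.

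\begin{definition}
An $n$-vertex graph is \emph{$(p,\delta,L)$-uniform} if $e(A,B)=(1\pm\delta)p|A||B|$ for all, not necessarily disjoint, vertex sets $A,B$ of size at least $n/L$.
\end{definition}

\begin{theorem}\label{th:uniform}
For every $\delta\in(0,1/6]$, there is $L_0$ with the following property. If $L\ge L_0$, $p>0$ and $q=(1+3\delta)p\le1-2\delta$, then every $(p,\delta,L)$-uniform graph has an induced cycle of length at least
\[
(1-2\delta)\frac{\log L}{\log(1/(1-q))}.
\]
\end{theorem}

Theorem~\ref{th:uniform} covers jumbled graphs, a case left open in~\cite[Section~5]{DLKM26}. It also gives $c_2=1-o(1)$ in Theorem~\ref{th:main} when $d/n$, $\lambda/d$ and $\gamma$ tend to zero.

\smallskip
\noindent\textbf{Plan of the paper.} Section~\ref{s:outline} explains the idea and its origins. Section~\ref{s:pre} contains notation and two short lemmas, and both theorems are proved in Section~\ref{s:proof}. The two consequences just mentioned are derived in Section~\ref{s:conclusion}.

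\section{Proof outline}\label{s:outline}

Think of $p$ as $d/n$, and of $L$ as a constant multiple of $d/\lambda$. We first set aside a connected set $X$ such that both $N[X]$ and its complement have linear size. The cycle will leave $X$, follow a long induced path, and return to $X$.

We then choose vertices $v_1,v_2,\dots$ one at a time. We keep track of the vertices adjacent to none of those chosen so far: the set $U$ of such vertices outside $N[X]$, and the set $W$ of such vertices inside $N[X]$. A vertex is currently \emph{good} if it is adjacent to about a $p$-fraction of each of $U$ and $W$. Only good vertices are chosen, so both sets remain large for almost $(\log L)/p$ steps. The vertices that $v_t$ removes from $U$ are its \emph{children}, and we regard the vertices of $N[X]$ as children of $X$. The only rule is to choose a good child of the most recent vertex that has one.

The ancestors of any chosen vertex form an induced path. The key observation is that almost every chosen vertex is an ancestor of the last one. Indeed, a vertex is passed over only if all of its children are bad at that moment. Each chosen vertex has many children, and no two share a child. On the other hand, $U$ and $W$ only shrink, which implies that few vertices are \emph{ever} bad. This leaves room for at most $1/p$ vertices to be passed over. Finally, the last vertex is good, so it has a neighbour in $W$, through which we return to $X$.

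Several ingredients come from earlier work. Growing an induced path by letting each vertex claim its undominated neighbours goes back to the path argument of Gy\'arf\'as~\cite{G87}; see~\cite{BBT16,BLT15} for its use in finding induced cycles and paths. Our rule is a form of depth-first search. Other versions for induced paths appear in~\cite{DKMZ25,DGK22b,DK25,FJ87}, and the closest is that of Dragani\'c and Keevash~\cite{DK25}, which also rejects vertices by a degree test. The logarithm arises as in the greedy bound for independent sets~\cite{AKS99}, \cite[Proposition~4.6]{KS06}. Maintaining one set for extending the path and another for closing it is taken from the dense case of~\cite[Lemma~4.13]{DLKM26}, where $\lambda$ is so small that no backtracking is needed. What we add is the bound on the total amount of backtracking, and the use of the set $X$ in place of a single starting vertex.

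\section{Notation and preliminaries}\label{s:pre}

Logarithms without a base are natural, $[k]=\{1,\dots,k\}$, and $z=(1\pm\delta)x$ means $|z-x|\le\delta x$. In a graph $G$ with vertex set $V$, we write $N(v)$ for the set of neighbours of $v$, and $N[X]=X\cup\bigcup_{x\in X}N(x)$. The number of pairs $(a,b)\in A\times B$ for which $ab$ is an edge is $e(A,B)$, and $e(v,U)=|N(v)\cap U|$. Throughout, $\delta\in(0,1/6]$.

\subsection{Pseudorandom graphs}

The first lemma is a form of the expander mixing lemma~\cite{AC88} for almost regular graphs; compare~\cite[Corollary~4.3]{FHMV25}. We include the standard proof.

\begin{lemma}\label{l:mixing}
Every $(n,(1\pm\delta/8)d,\lambda)$-graph with $0<\lambda\le d/2$ is $\big(\frac dn,\delta,\frac{\delta d}{4\lambda}\big)$-uniform.
\end{lemma}

\begin{proof}
Put $\gamma=\delta/8$ and $p=d/n$. Let $D$ be the diagonal matrix of degrees, and let $\vol(S)$ be the sum of the degrees in $S$. The adjacency matrix $A_G$ is within $\lambda$ of a rank-one matrix in operator norm. Hence $Q=D^{-1/2}A_GD^{-1/2}$ is within $\rho=\lambda/((1-\gamma)d)<1$ of a rank-one matrix. Thus $\|Qx\|\le\rho\|x\|$ on a hyperplane, and at most one eigenvalue of $Q$, counted with multiplicity, exceeds $\rho$ in absolute value. The unit vector $u=D^{1/2}\mathbf 1_V/\sqrt{\vol(V)}$ satisfies $Qu=u$, so $\|Q-uu^T\|\le\rho$. Applying this to the vectors $D^{1/2}\mathbf 1_A$ and $D^{1/2}\mathbf 1_B$ gives
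\[
\left|e(A,B)-\frac{\vol(A)\vol(B)}{\vol(V)}\right|\le\rho\sqrt{\vol(A)\vol(B)}\le2\lambda\sqrt{|A||B|}.
\]
The fraction on the left is $(1\pm4\gamma)p|A||B|=(1\pm\delta/2)p|A||B|$. If $|A|,|B|\ge4\lambda/(\delta p)$, then the right-hand side is at most $(\delta/2)p|A||B|$, as required.
\end{proof}

\subsection{Degrees into nested sets}

Call a vertex $v$ \emph{typical} for a set $U$ if $e(v,U)=(1\pm3\delta)p|U|$. The point of the next lemma is that the bound in (ii) does not depend on the number of sets.

\begin{lemma}\label{l:nested}
Let $G$ be a $(p,\delta,L)$-uniform graph on $n$ vertices, where $L\ge1$, and put $m=n/L$.
\begin{enumerate}
\item[(i)] If $|U|\ge m$, then fewer than $m$ vertices $v$ have $e(v,U)>(1+\delta)p|U|$, and fewer than $m$ have $e(v,U)<(1-\delta)p|U|$.
\item[(ii)] If $U_0\supseteq U_1\supseteq\dots\supseteq U_t$ and $|U_t|\ge m$, then all but at most $2m(1+\log_{1+\delta}L)$ vertices are typical for all of $U_0,\dots,U_t$.
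\end{enumerate}
\end{lemma}

\begin{proof}
If either set of vertices in (i) had size at least $m$, then this set and $U$ would violate uniformity.

For (ii), sort the sets $U_i$ into at most $1+\log_{1+\delta}L$ classes according to the value of $\lfloor\log_{1+\delta}(n/|U_i|)\rfloor$. Let $U^-$ and $U^+$ be the smallest and the largest set in one class, so that $|U^+|\le(1+\delta)|U^-|$. By (i), all but at most $2m$ vertices $v$ satisfy $e(v,U^-)\ge(1-\delta)p|U^-|$ and $e(v,U^+)\le(1+\delta)p|U^+|$. Every $U$ in the class satisfies $U^-\subseteq U\subseteq U^+$, so for these vertices
\[
\frac{1-\delta}{1+\delta}\,p|U|\le e(v,U^-)\le e(v,U)\le e(v,U^+)\le(1+\delta)^2p|U|.
\]
They are therefore typical for every set in the class. Summing over the classes proves (ii).
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:uniform}}\label{s:proof}

\subsection{Setup and parameters}

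Let $G$ be an $n$-vertex graph as in Theorem~\ref{th:uniform}. Choose $L_0=L_0(\delta)$ so that every $L\ge L_0$ satisfies
\begin{equation}\label{eq:L}
\log L\ge\delta^{-2}\qquad\text{and}\qquad 8(1+\log_{1+\delta}L)\le\delta L^{\delta}.
\end{equation}
Set
\[
m=\frac nL,\qquad M=\delta L^{\delta}m,\qquad K=\frac{\log L}{\log(1/(1-q))},\qquad k=\lceil(1-\delta)K\rceil.
\]
Since $e(\{v\},\{v\})=0$, uniformity forces $m>1$. Hence $1<m\le M\le\delta n$. Moreover, $\log(1/(1-q))\le q/(1-q)\le p/\delta$, so
\begin{equation}\label{eq:K}
K\ge\frac{\delta\log L}{p}\ge\frac1{\delta p}\ge6.
\end{equation}

We begin with the set through which the cycle will be closed.

\begin{lemma}\label{l:X}
There is $X\subseteq V$ such that $G[X]$ is connected and $\delta n\le|N[X]|\le(1-\delta)n$.
\end{lemma}

\begin{proof}
Let $H$ be the subgraph induced by the vertices of degree at most $qn$. By Lemma~\ref{l:nested}(i) with $U=V$, it has at least $(1-\delta)n$ vertices. Some component of $H$ has at least $\delta n$ vertices. Otherwise, some union of components would have between $\delta n$ and $2\delta n$ vertices and would send no edge to the remaining at least $(1-3\delta)n$ vertices of $H$, contradicting uniformity.

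Grow a connected set $X$ in this component, one vertex at a time, until $|N[X]|\ge\delta n$. The first vertex contributes at most $1+qn$ to $|N[X]|$, and each later one at most $qn$. At the end, therefore, $|N[X]|\le\delta n+qn\le(1-\delta)n$.
\end{proof}

\subsection{The greedy procedure}

Put $U_0=V\setminus N[X]$ and $W_0=C_0=N[X]$. For $t=1,\dots,k$, perform the following step.
\begin{quote}
Call a vertex \emph{$t$-good} if it is typical for both $U_{t-1}$ and $W_{t-1}$. Let $\pi(t)$ be the largest $j\in\{0,\dots,t-1\}$ such that $C_j$ contains a $t$-good vertex. Choose any $t$-good vertex $v_t\in C_{\pi(t)}$, and set
\[
C_t=U_{t-1}\cap N(v_t),\qquad U_t=U_{t-1}\setminus N(v_t),\qquad W_t=W_{t-1}\setminus N(v_t).
\]
\end{quote}

\begin{lemma}\label{l:runs}
All $k$ steps can be performed, and $|U_i|,|W_i|\ge M$ for all $0\le i<k$. Moreover, the set $Z$ of vertices that fail to be $t$-good for at least one $t\in[k]$ has size at most $M/2$.
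\end{lemma}

\begin{proof}
Suppose that $t\in[k]$ and that the first $t-1$ steps have been performed. A typical vertex for a set is adjacent to at most a $q$-fraction of it. Every $i\le t-1$ satisfies $i\le(1-\delta)K$, and so
\[
|U_i|,|W_i|\ge(1-q)^i\delta n\ge L^{-(1-\delta)}\delta n=M.
\]
Apply Lemma~\ref{l:nested}(ii) to $U_0\supseteq\dots\supseteq U_{t-1}$ and to $W_0\supseteq\dots\supseteq W_{t-1}$. By~\eqref{eq:L}, at most $4m(1+\log_{1+\delta}L)\le M/2$ vertices fail to be $s$-good for some $s\in[t]$. As $|C_0|\ge\delta n\ge M$, the set $C_0$ contains a $t$-good vertex, so step $t$ can be performed. The case $t=k$ gives the remaining assertions.
\end{proof}

Following $\pi$ back from $k$, we obtain indices $0=t_0<t_1<\dots<t_\ell=k$ with $\pi(t_i)=t_{i-1}$ for all $i\in[\ell]$. Very few indices are missed.

\begin{lemma}\label{l:long}
We have $\ell\ge k-1/p\ge(1-2\delta)K$.
\end{lemma}

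\begin{proof}
Each $j\in[k]\setminus\{t_1,\dots,t_\ell\}$ satisfies $\pi(t_i)<j<t_i$ for some $i$. By the maximality of $\pi(t_i)$, no vertex of $C_j$ is $t_i$-good, so $C_j\subseteq Z$. The sets $C_j=U_{j-1}\setminus U_j$ with $j\in[k]$ are pairwise disjoint, and $|C_j|\ge(1-3\delta)p|U_{j-1}|\ge pM/2$ because $v_j$ is $j$-good. Hence
\[
(k-\ell)\,\frac{pM}2\le|Z|\le\frac M2.
\]
This gives the first inequality, and the second follows from~\eqref{eq:K}.
\end{proof}

\subsection{Closing the cycle}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
By construction, for all $0\le t\le k$,
\begin{equation}\label{eq:noedges}
e(U_t,X\cup\{v_1,\dots,v_t\})=0\qquad\text{and}\qquad e(W_t,\{v_1,\dots,v_t\})=0.
\end{equation}
Since each $v_t$ has a neighbour in $U_{t-1}$, it follows that $v_1,\dots,v_k$ are distinct and lie outside $X$.

Write $x_i=v_{t_i}$ for $i\in[\ell]$, and note that $\ell\ge4$ by Lemma~\ref{l:long} and~\eqref{eq:K}. For $i\ge2$, we have
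\[
x_i\in C_{t_{i-1}}=U_{t_{i-1}-1}\cap N(x_{i-1}).
\]
So $x_i$ is adjacent to $x_{i-1}$ and, by~\eqref{eq:noedges}, has no neighbour in $X\cup\{x_1,\dots,x_{i-2}\}$. Also, $x_1\in C_0\setminus X=N[X]\setminus X$. Thus $x_1\dots x_\ell$ is an induced path, and $x_1$ is its only vertex with a neighbour in $X$.

As $x_\ell=v_k$ is $k$-good, it has a neighbour $w\in W_{k-1}\subseteq N[X]$. We have $w\notin X$, because $x_\ell$ has no neighbour in $X$. By~\eqref{eq:noedges}, $w$ has no neighbour among $x_1,\dots,x_{\ell-1}$. Every vertex of the path has such a neighbour, so $w$ is not on the path.

Hence $x_1\dots x_\ell w$ is an induced path disjoint from $X$. Both of its ends have neighbours in $X$, and none of its internal vertices does. Since $G[X]$ is connected, we may take a shortest path from $w$ to $x_1$ in $G[X\cup\{w,x_1\}]$. Together, the two paths form an induced cycle of length greater than $\ell\ge(1-2\delta)K$.
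\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta=(1-\alpha)/6$, take $L_0\ge4/\delta$ as in Theorem~\ref{th:uniform}, and set $\gamma=\delta/8$, $c_1=\delta/(4L_0)$ and $c_2=\delta/3$. Note that $\lambda>0$, since the adjacency matrix is non-zero and has trace zero. By Lemma~\ref{l:mixing}, the graph is $(p,\delta,L)$-uniform with $p=d/n$ and $L=\delta d/(4\lambda)\ge L_0$. Furthermore, $(1+3\delta)p\le\alpha+3\delta\le1-2\delta$ and $d/\lambda=4L/\delta\le L^2$. By Theorem~\ref{th:uniform} and~\eqref{eq:K}, there is an induced cycle of length at least
\[
\frac23\cdot\frac{\delta\log L}{p}\ge c_2\,\frac{n\log(d/\lambda)}{d}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

Our argument bears on two of the questions in~\cite[Section~5]{DLKM26}. The first concerns jumbled graphs. Following Thomason~\cite{T87}, a graph is \emph{$(p,\beta)$-jumbled} if the number of edges inside every vertex set $S$ differs from $p\binom{|S|}2$ by at most $\beta|S|$. Suppose that $\beta\ge1$. Then $f(S)=e(S,S)-p|S|^2$ satisfies $|f(S)|\le3\beta|S|$, and the identity
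\[
2\big(e(A,B)-p|A||B|\big)=f(A\cup B)+f(A\cap B)-f(A\setminus B)-f(B\setminus A)
\]
gives $|e(A,B)-p|A||B||\le3\beta(|A|+|B|)$. Such a graph on $n$ vertices is therefore $(p,\delta,\delta pn/(6\beta))$-uniform. Applying Theorem~\ref{th:uniform} as in the last proof, we obtain an induced cycle of length $\Omega_\alpha(\log(pn/\beta)/p)$ whenever $0<p\le\alpha<1$ and $\beta/(pn)$ is small in terms of $\alpha$. No assumption on individual degrees is needed.

The second question concerns the leading constant. If $p\le\delta$, then $\log(1/(1-q))=(1+O(\delta))p$. Since $\delta$ may be arbitrarily small, Lemma~\ref{l:mixing} and Theorem~\ref{th:uniform} show that every $(n,(1\pm\gamma)d,\lambda)$-graph has an induced cycle of length at least
\[
(1-o(1))\,\frac{n\log(d/\lambda)}d\qquad\text{as }\ d/n,\ \lambda/d,\ \gamma\to0.
\]
We do not know whether the constant $1$ can be improved. Nor do we know whether the method extends to the induced bounded-degree trees asked about in~\cite{DLKM26}.

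\end{document}
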